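# Logical Queries over Counting Views: Decidability of Modular Quantification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which kinds of counting may be used in view definitions if satisfiability of logical queries over the views is to remain decidable. Our main result is that unary views may count modulo a number without any restriction. Guarded negation logic stays decidable over finite databases when it is extended by unary views built from arbitrarily nested modular quantifiers, with any moduli, any number of variables, and free use of negation and inequality. In particular, Trakhtenbrot's theorem fails when the ordinary quantifiers are replaced by modular ones. Among the quantifiers given by a Presburger condition on the number of witnesses, these are the only ones for which it fails. We also give applications to query containment and ontology reasoning.

**Keywords:** satisfiability, unary view, modular counting, guarded negation, bounded model property

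## 1. Introduction

Views summarise data that cannot be accessed directly, and many summaries are counts. Bailey, Dong and To [2010] asked for which view definitions first order logic over the views has a decidable satisfiability problem. They proved decidability for unary conjunctive views, and showed that it is lost when views contain inequality or negation, or have two arguments. Their decidable language is now part of the unary negation and guarded negation fragments [ten Cate and Segoufin 2013; Bárány et al. 2015].

None of these languages can count. Even the test "at most one" expresses functional dependencies, and so makes the three-variable guarded fragment undecidable [Grädel 1999]. Known decidable logics with counting therefore limit the number of variables or the order in which they are used. We show that counting modulo a number needs neither limitation.

### 1.1 Informal Statement of the Problem

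Write $\exists^{r,m}y\,\chi$ for "the number of $y$ satisfying $\chi$ is congruent to $r$ modulo $m$". Consider the views

$$
\begin{aligned}
V_1(x)&\leftarrow E(x,y),E(y,z),E(z,x)\\
V_2(x)&\leftarrow \exists^{1,2}y\,\exists^{1,2}z\,\big(E(x,y)\wedge E(y,z)\wedge\neg E(x,z)\wedge x\ne z\big)\\
V_3(x)&\leftarrow \exists^{0,3}y\,\big(V_1(y)\wedge\exists^{1,2}z\,(E(x,z)\wedge E(y,z))\big).
\end{aligned}
$$

The first is conjunctive. The second gives the parity of the number of violations of transitivity at $x$. The third counts, modulo 3, the answers to a binary query that itself counts modulo 2. We want to decide whether a sentence such as

$$\forall x\,(V_2(x)\rightarrow V_3(x))\wedge\exists x\,(V_2(x)\wedge\neg V_1(x))$$

holds in some finite database.

A natural approach is to delete elements from a model until it is small. This meets a well-known obstacle, even without ordinary quantifiers. Whether the substructure induced by a set $X$ satisfies a fixed modular sentence is computed from $X$ by a constant-depth, polynomial-size circuit of modular gates. If no proper substructure is a model, that circuit computes AND. Whether such circuits can compute AND has been open for over thirty years, already for the modulus 6 [Barrington et al. 1990; Pago 2026].

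### 1.2 Contributions

We define the *unary modular view language* UMV. It contains all of guarded negation logic. It also contains every sentence of MOD, the logic obtained from first order logic by replacing $\exists$ and $\forall$ with modular quantifiers. We prove the following.

- **UMV is decidable over finite structures.** Every satisfiable sentence has a model of computably bounded size (Theorem 4.1).
- **Trakhtenbrot's theorem fails for MOD** (Corollary 4.2). Containment and equivalence of MOD queries of any arity are decidable too.
- **The boundary is exact.** For quantifiers that test whether the number of witnesses lies in a Presburger definable set, satisfiability is decidable if and only if all the sets are periodic (Theorem 5.1).

The proof avoids the circuit problem because the small model is not a substructure. Its main new device is a bipartite graph, which we call a *clock*. It allows a fixed structure to react to the order in which two quantifiers with coprime moduli choose their elements.

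### 1.3 Paper Outline

Section 2 develops the tools and Section 3 defines UMV. Section 4 proves decidability. Section 5 treats other counting quantifiers. Sections 6 and 7 concern applications and expressive power. Section 8 discusses related work, and Section 9 lists what remains open.

## 2. Preliminaries

We write $[P]$ for 1 if the statement $P$ holds and 0 otherwise.

### 2.1 Structures

Vocabularies are finite and relational, with positive arities. **All structures are finite**, and *satisfiable* means satisfiable in a nonempty finite structure.

A *fact* is a true relational atom. A set of elements is *guarded* if it is a singleton or the set of entries of a fact. A structure is *loop-free* if no fact repeats an entry. A homomorphism is *faithful* if it maps the substructure induced by each guarded set isomorphically onto an induced substructure. Faithful homomorphisms compose.

To add a *twin* of $a$ is to add an element $a'$ such that a tuple is a fact exactly when it becomes one on replacing $a'$ by $a$. For loop-free structures, the map that collapses twins is faithful.

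A structure is the *amalgam over $Z$* of some induced substructures if they cover it, any two of them meet in $Z$, and every fact lies in one of them.

### 2.2 Guarded negation

The formulas of GNFO are built from atoms, including equalities, by $\wedge$, $\vee$, $\exists$ and $\alpha\wedge\neg\phi$. Here $\alpha$ is an atom containing all free variables of $\phi$. The guard $x=x$ permits the negation of unary formulas and of sentences.

**Proposition 2.1** [Bárány et al. 2015]. *Satisfiability of GNFO is 2EXPTIME-complete, over finite as well as arbitrary structures.*

By exhaustive search, the size of a smallest model of a satisfiable GNFO sentence is therefore bounded by a computable function of its length.

### 2.3 Modular quantifiers

The formulas of MOD are built from atoms and truth constants by Boolean connectives and the quantifiers $\exists^{r,m}$. *Rank* means quantifier rank. A congruence involving a sum of counts is a Boolean combination of congruences for the separate counts. Hence MOD can also count tuples. Passing to a common multiple, we assume that a single modulus $m\ge2$ is used.

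**Lemma 2.2.** *On tuples of distinct elements, every MOD formula $\chi$ is effectively equivalent to an equality-free formula $\chi'$ of no larger rank.*

*Proof.* Use induction on rank. Equalities between free variables become truth constants. For distinct $a_1,\dots,a_n$,

$$\#\{b:\chi(\bar a,b)\}=\#\{b:\chi'(\bar a,b)\}-\sum_i[\chi'(\bar a,a_i)]+\sum_i[\chi(\bar a,a_i)],$$

and the induction hypothesis also applies to the formulas $\chi(\bar x,x_i)$. ∎

The *$\rho$-neighbourhood* of an element is the pointed substructure induced by the elements within distance $\rho$ of it in the Gaifman graph.

**Proposition 2.3** [Hella et al. 1999; see also Libkin 2004, Chapter 8]. *From $k$ one can compute $\rho$ such that two elements of a structure with isomorphic $\rho$-neighbourhoods satisfy the same MOD formulas of rank at most $k$.*

### 2.4 Types and their codes

A *weighted structure* has a weight $w(a)\in\mathbb Z_m$ on each element, and its quantifiers add weights instead of counting. An ordinary structure has all weights 1. We adjoin to every structure a dummy element $*$, of weight 0 and in no fact.

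The *type* $\mathrm{tp}_q(\mathbf A,\bar a)$ is the set of equality-free MOD formulas of rank at most $q$ true of $\bar a$. There are finitely many types of each rank and length, and each is defined by a formula of that rank. We use three simple observations.

1. Types are unchanged when an element is replaced by twins of the same total weight. So we may add twins of weight 0. We may also make a weighted structure ordinary, by replacing each element with between 1 and $m$ twins.
2. The type of $\bar a$ determines the type of any given tuple formed from entries of $\bar a$ and $*$.
3. If the weights of some distinct entries of $\bar a$ are changed by given amounts, the old type of $\bar a$ determines the new one. Indeed, each quantifier is corrected by finitely many substitution instances, as in Lemma 2.2.

We now encode types by elements of finite $\mathbb Z_m$-modules. Let $\lambda(\bar a,b)$ be the set of relational atoms that contain the last variable and are true of $\bar ab$. Define the *code* $g_q(\bar a)$ and the *contribution* $d_q(\bar a;b)$ by $g_0(\bar a)=0$ and

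$$
\begin{aligned}
d_q(\bar a;b)&=\big(\lambda(\bar a,b),\ g_q(\bar ab)-g_q(\bar a*)\big),\\
c_{q+1}(\bar a)&=\sum_b w(b)\,\langle d_q(\bar a;b)\rangle,\\
g_{q+1}(\bar a)&=\big(g_q(\bar a),\ c_{q+1}(\bar a)\big).
\end{aligned}
$$

Here $\langle d\rangle$ is a formal basis vector. Thus codes of $n$-tuples lie in a module $G_q^n$, where $G_0^n=0$ and $G_{q+1}^n$ is the product of $G_q^n$ with the free $\mathbb Z_m$-module on the pairs $(\lambda,g)$, $g\in G_q^{n+1}$. A superscript indicates the structure when necessary.

**Lemma 2.4.** *Two tuples, possibly in different weighted structures, have the same rank $q$ type if and only if they have the same rank 0 type and the same code $g_q$.*

*Proof.* Assume the lemma for $q$. Either condition for $q+1$ implies that the tuples $\bar a,\bar a'$ have the same rank $q$ type. Then $g_q(\bar a*)=g_q(\bar a'*)$ by observation 2. So two one-element extensions of these tuples have the same contribution $d_q$ exactly when they have the same rank $q$ type. Hence $c_{q+1}(\bar a)=c_{q+1}(\bar a')$ says that each rank $q$ type of extension has the same total weight over both tuples. This is equality of rank $q+1$ types. ∎

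Subtracting $g_q(\bar a*)$ is what makes codes additive.

**Lemma 2.5.** *Let $\mathbf A$ be the amalgam of $\mathbf A_1,\mathbf A_2$ over a set $Z$ of elements of weight 0. Let $\bar a^i$ be $\bar a$ with its entries outside $A_i$ replaced by $*$. Then*

$$g_q^{\mathbf A}(\bar a)=g_q^{\mathbf A_1}(\bar a^1)+g_q^{\mathbf A_2}(\bar a^2),\qquad d_q^{\mathbf A}(\bar a;b)=d_q^{\mathbf A_i}(\bar a^i;b)\quad(b\in A_i\setminus Z).$$

*Proof.* The first equation is trivial for $q=0$. For any $q$ it implies the second. Indeed, if $b\in A_1\setminus Z$, then all facts containing $b$ lie in $\mathbf A_1$, and the terms from $\mathbf A_2$ cancel because $(\bar ab)^2=(\bar a*)^2$. Summing the second equation over $b$ gives the first for $q+1$. ∎

An *attachment* is a structure $\Gamma$ with a tuple $\bar z$ of distinct roots. Its *rank $q$ value* is $g_q^\Gamma(\bar z)$, computed with weight 0 on the roots. Suppose a tuple $\bar c$ of a structure $\mathbf C$ induces the same substructure as $\bar z$. We *attach* $\Gamma$ at $\bar c$ by forming the amalgam that identifies $\bar z$ with $\bar c$.

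**Lemma 2.6.** *If several attachments are made at $\bar c$, the resulting rank $q$ type of each tuple of $\mathbf C$ depends only on the sum of their rank $q$ values. If the sum is 0, these types do not change.*

*Proof.* Give $\bar c$ weight 0. By Lemma 2.5, the sum is the value of the amalgam $\Gamma$ of the attachments. By Lemma 2.4 and observation 2, it determines the code in $\Gamma$ of every tuple formed from roots and $*$. Lemma 2.5 then determines the type of $\bar c\bar a$ for every $\bar a$ in $\mathbf C$. Restore the weights by observation 3. The attachment consisting only of its roots has value 0. ∎

**Lemma 2.7.** *For each rank $\ell$ type $t$ of an element, fix an attachment $\Gamma_t$ with one root, whose unary facts are those of $t$. For an ordinary structure $\mathbf C$ and $x\in C$, form $\mathbf C[x]$ by attaching $\Gamma_{\mathrm{tp}_\ell(\mathbf C,y)}$ at every $y\neq x$. Then $\mathrm{tp}_k(\mathbf C[x],x)$ is a function of $\mathrm{tp}_{k+\ell}(\mathbf C,x)$, and this function does not depend on $\mathbf C$.*

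*Proof.* Describe an element of $\mathbf C[x]$ by an element $y\in C$ and one of finitely many tags. The tag either says "$y$ itself" or names a type $t$ and a non-root element of $\Gamma_t$. Once tags are fixed, atoms become quantifier-free formulas over $\mathbf C$, with equality. A count over $\mathbf C[x]$ becomes a sum of counts over $\mathbf C$, one per tag. For a tag naming $t$, the count is restricted to those $y\ne x$ of type $t$. So a rank $k$ formula about $x$ translates into one of rank at most $k+\ell$. Remove equality by Lemma 2.2. ∎

### 2.5 Polynomials

Let $u=p^e$ be a prime power and $\Omega$ a finite set. A function $P$ from the subsets of $\Omega$ to $\mathbb Z_u$ has *degree at most $\Delta$* if it is a linear combination of the functions $X\mapsto[Y\subseteq X]$ with $|Y|\le\Delta$. The degree of a product is at most the sum of the degrees. The following facts are standard; compare Beigel and Tarui [1994].

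**Lemma 2.8.** *Let $P$ have degree at most $\Delta$.*

*(a) For each $r$, the function $X\mapsto[P(X)=r]$ has degree at most $eu\Delta$.*

*(b) $P(\Omega)$ is an integer combination of the values $P(X)$ with $|X|\le\Delta$, with coefficients independent of $P$.*

*(c) If $\Delta<|\Omega|$, then $\sum_X(-1)^{|X|}P(X)=0$.*

*Proof.* Parts (b) and (c) follow from Möbius inversion. For (a), write $P(X)\equiv N(X)$, where $N(X)$ counts the members contained in $X$ of a fixed multiset of sets of size at most $\Delta$. Let $T$ be the shift operator on integer sequences. Since $(T-1)^u\equiv T^u-1\pmod p$, the operator $(T-1)^{eu}$ sends every $u$-periodic sequence to a multiple of $u$. By Newton's formula, $[N\equiv r \bmod u]$ is then congruent modulo $u$ to a combination of the $\binom Nj$ with $j<eu$. Finally, $\binom{N(X)}j$ has degree at most $j\Delta$. ∎

## 3. Definition of the Unary Modular View Language

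The *queries* $\phi$ and the *view definitions* $\mu$ of UMV are generated together:

$$
\begin{aligned}
\phi&::=\alpha\mid\phi\wedge\phi\mid\phi\vee\phi\mid\exists x\,\phi\mid\alpha\wedge\neg\phi\mid\mu\\
\mu&::=\alpha\mid\alpha\wedge\phi\mid\mu\wedge\mu\mid\neg\mu\mid\exists^{r,m}x\,\mu .
\end{aligned}
$$

Here $\alpha$ is an atom. In $\alpha\wedge\neg\phi$ and $\alpha\wedge\phi$ it must contain the free variables of $\phi$. A view definition used as a query must have **at most one free variable**. Its subformulas may have any number.

So UMV contains GNFO and all sentences of MOD, and views may be defined from other queries to any depth. Every equality-free first order sentence over unary conjunctive and unary modular views is expressible, since such a sentence can be rewritten to quantifier rank 1 over the views.

The next lemma adapts the usual normal form for GNFO.

**Lemma 3.1.** *From a UMV sentence one can compute a sentence $\psi\wedge\forall x\,\mu(x)$ that has models of exactly the same sizes, all of them loop-free. Here $\mu$ is an equality-free MOD formula, and $\psi$ is a conjunction of sentences of two kinds:*

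*(N) a given structure $\mathbf F$, called* forbidden, *has no homomorphism into the model;*

*(W) $\forall\bar x\,(\alpha\to\eta)$, where $\alpha$ is an atom with variables $\bar x$ and $\eta(\bar x)$ is positive existential.*

*Proof.* Work from the innermost subformulas outwards. Replace each view definition $\mu_i$ used as a query by a new atom $P_i(x)$, quantifying a dummy variable if $\mu_i$ is a sentence. Replace each $\alpha\wedge\phi$ inside a view definition by a new atom $R(\bar x)$, and add the axiom $\forall\bar x\,(R(\bar x)\leftrightarrow\alpha\wedge\phi)$, which is expressible in GNFO. Let $\mu(x)=\bigwedge_i(P_i(x)\leftrightarrow\mu_i)$. Everything except $\forall x\,\mu$ is now in GNFO.

In that part, repeatedly replace an innermost $\alpha\wedge\neg\eta$ by a new atom $R(\bar x)$, and add

$$\neg\exists\bar x\,(R\wedge\eta),\qquad\forall\bar x\,(R\to\alpha),\qquad\forall\bar x\,(\alpha\to R\vee\eta).$$

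The first axiom is a conjunction of sentences (N). The other two have the form (W). So does the positive existential sentence left at the end, with the guard $x=x$.

Finally, split each relation into one relation for each equality pattern of its tuples, listing the distinct entries only. Substitute throughout, split each sentence (W) according to the pattern of its guard, and forbid repeated entries by sentences (N). Remove equality from $\mu$ by Lemma 2.2. ∎

We shall use twice that a sentence (W) holds in any union of its models, because a tuple satisfying the guard does so in one of them.

## 4. Decidability of UMV Queries

**Theorem 4.1.** *From a UMV sentence $\phi$ one can compute a number $F(\phi)$ such that, if $\phi$ is satisfiable, it has a model with at most $F(\phi)$ elements.*

Checking all structures up to this size gives the following.

**Corollary 4.2.** *Finite satisfiability is decidable for UMV, and in particular for MOD.*

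The core of the argument is the next proposition, which is proved at the end of the section.

**Proposition 4.3.** *Let $\mathbf A$ be a loop-free weighted structure, and let $\bar s$ enumerate a set $S$ of elements of weight 0. For every $q$ there is a weighted structure $\mathbf B$, containing $S$ with weight 0, such that:*

1. *$\mathrm{tp}_q(\mathbf B,\bar s)=\mathrm{tp}_q(\mathbf A,\bar s)$;*
2. *there is a faithful homomorphism $\mathbf B\to\mathbf A$ that fixes $S$ pointwise;*
3. *$|B|$ is bounded by a computable function of $q$, $|S|$, $m$ and the vocabulary.*

*Proof of Theorem 4.1.* We may assume that $\phi=\psi\wedge\forall x\,\mu$ is as in Lemma 3.1, over a vocabulary $\sigma$. Let $k\ge1$ bound the rank of $\mu$, and let $n$ bound the sizes of the forbidden structures. Take $\rho$ from Proposition 2.3 and put $L=k(\rho+1)$. *Bounded* will mean bounded by a number computable from $\phi$.

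Take a model of $\phi$. For each pointed $\sigma$-structure $(\mathbf F,z)$ with at most $n$ elements, add a unary *colour* predicate. It holds at $x$ when some homomorphism from $\mathbf F$ sends $z$ to $x$. Call the expanded structure $\mathbf I_0$. Types now refer to the expanded vocabulary.

Let $\psi'$ be the conjunction of $\psi$, the definitions of the colours, and the statement that the rank 0 type of every element is one of those occurring in $\mathbf I_0$. This is a GNFO sentence of bounded length.

We apply three procedures:

$$\mathbf I_0\xrightarrow{\ \texttt{compress}\ }\mathbf I_1\xrightarrow{\ \texttt{saturate}\ }\mathbf I_2\xrightarrow{\ \texttt{fold}\ }\mathbf I_3 .$$

The first makes the structure small while keeping its modular sentences. The second restores $\psi'$. At that point the number of elements violating $\mu$ is divisible by $m$. The third makes this number zero.

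*The procedure* `compress`. Choose an element of each rank $L$ type in $\mathbf I_0$ and give it a twin of weight 0. Apply Proposition 4.3 to the set of these twins, with $q=L+1$. Make the result ordinary by observation 1, and call it $\mathbf I_1$. It has bounded size and a faithful homomorphism to $\mathbf I_0$.

*The procedure* `saturate`. On loop-free structures, a GNFO sentence can say that there is a faithful homomorphism from $\mathbf I_1$. It quantifies one variable for each element, lists the facts, and lists the negations of the missing facts on each guarded set. This sentence and $\psi'$ both hold in $\mathbf I_0$. By Proposition 2.1 there is thus a model $\mathbf U$ of $\psi'$, of bounded size, with a faithful homomorphism $f:\mathbf I_1\to\mathbf U$.

At every guarded set $s$ of $\mathbf I_1$, attach $m$ copies of $\mathbf U$, identifying $s$ with $f(s)$ along $f$. The result is $\mathbf I_2$.

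*The procedure* `fold`. Call an element of $\mathbf I_2$ *sound* if its rank $L$ type occurs in $\mathbf I_0$. We define a map $\pi$ from $I_2$ to the sound elements. If $x$ is sound, put $\pi x=x$. Otherwise let $\ell$ be greatest such that $\mathrm{tp}_\ell(x)$ occurs in $\mathbf I_0$. Let $\pi x$ be a sound element of that rank $\ell$ type, with the choice depending only on $\ell$ and the type. Subproperty 4.4 shows that this is possible. Note that $x$ and $\pi x$ have the same rank 0 type.

Put $N=\max(4\rho+4,2n)$. Take a finite group $H$ with $|H|\equiv1\pmod m$ and elements $\xi_x$ $(x\in I_2)$ in which no nonempty reduced word of length at most $N$ is trivial. To obtain one, choose a prime $p\nmid m$, use that free groups are residually finite $p$-groups [Iwasawa 1943], and multiply by a suitable cyclic group. A suitable $H$ can be found by search, so its size is bounded.

The elements of $\mathbf I_3$ are the pairs $(a,h)$ with $a$ sound and $h\in H$. For each $h\in H$, define an injection

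$$\iota_h:I_2\to I_3,\qquad \iota_h(x)=(\pi x,\ h\xi_x).$$

The image of $\mathbf I_2$, with its facts, under $\iota_h$ is a *piece*. The structure $\mathbf I_3$ is the union of the pieces.

It has bounded size. By Subproperties 4.5 and 4.7 below, it satisfies $\phi$. ∎

We now verify the procedures.

**Subproperty 4.4 (Correctness of `compress` and `saturate`).** *$\mathbf I_2\models\psi'$. Every rank $L$ type of an element of $\mathbf I_0$ occurs in $\mathbf I_2$. Every other rank $L$ type is realised in $\mathbf I_2$ by a number of elements divisible by $m$.*

*Proof.* The structure $\mathbf I_2$ is a union of copies of $\mathbf U$, so it satisfies the sentences (W). The map $f$ extends to a homomorphism $\mathbf I_2\to\mathbf U$ that is an isomorphism on each copy. This gives the sentences (N). It also shows that each element satisfies the same positive existential formulas as its image, which gives the rest of $\psi'$.

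By Lemma 2.6, attaching $m$ equal copies changes no types. So $\mathbf I_2$ contains elements with the types chosen in `compress`, and it agrees with $\mathbf I_0$ on MOD sentences of rank $L+1$. These sentences count the elements of each rank $L$ type modulo $m$. ∎

The *incidence graph* of $\mathbf I_3$ joins each piece to its elements. An element $(a,h)$ lies in exactly one piece in the role of $x$, for each $x\in\pi^{-1}(a)$. A cycle through $r$ pieces yields a trivial reduced word $\xi_{x_1}\xi_{y_1}^{-1}\cdots\xi_{x_r}\xi_{y_r}^{-1}$. Hence the incidence graph has no cycle of length at most $N$.

**Subproperty 4.5 (`fold` preserves $\psi$).** *$\mathbf I_3\models\psi$.*

*Proof.* The sentences (W) hold because $\mathbf I_3$ is a union of copies of $\mathbf I_2$. For (N), it suffices to map every $\sigma$-substructure $\mathbf F$ of $\mathbf I_3$ with at most $n$ elements homomorphically to $\mathbf I_2$.

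Assign each fact of $\mathbf F$ to a piece containing it. These pieces and the elements of $\mathbf F$ induce a forest in the incidence graph, since $N\ge2n$. Root each tree at an element. Let $\mathbf F_c$ consist of $c$, the elements below $c$, and the facts assigned to pieces below $c$. We show, from the leaves upwards, that $(\mathbf F_c,c)$ maps to $(\mathbf I_2,y)$ for every $y$ with the same colours as $c$.

Consider a child piece of $c$, with $c=\iota_h(x)$. Map the elements of $\mathbf F$ in this piece by $\iota_h^{-1}$. This preserves colours, so by induction it extends to the whole branch below the piece. The branch has at most $n$ elements, so the existence of this homomorphism is recorded by a colour of $x$. The element $y$ has that colour too, and so the branch also maps to $(\mathbf I_2,y)$. Different branches share only $c$, so these maps combine. ∎

To treat $\mu$, we first study the tree-like version of `fold`. For $x\in I_2$ define structures $\mathbf T_i(x)$ with root $x$:

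- $\mathbf T_0(x)$ is the single element $x$, with its unary facts.
- $\mathbf T_{i+1}(x)$ is $\mathbf I_2$ with the following attachments: at each $y\ne x$, one copy of $\mathbf T_i(y')$ for every $y'\ne y$ with $\pi y'=\pi y$.

Let $\theta_i(x)$ be the rank $k$ value of $\mathbf T_i(x)$.

**Lemma 4.6.** *Let $0\le i\le\rho+1$.*

*(a) $\theta_i(x)$ depends only on $\mathrm{tp}_{ik}(\mathbf I_2,x)$.*

*(b) For sound $a$, we have $\sum_{y\in\pi^{-1}(a)}\theta_i(y)=\theta_i(a)$.*

*(c) For sound $a$ and $i\ge1$, we have $\mathrm{tp}_k(\mathbf T_i(a),a)=\mathrm{tp}_k(\mathbf I_2,a)$.*

*Proof.* The set $\pi^{-1}(a)\setminus\{a\}$ is a union of entire rank $L$ type classes of unsound elements. Each class has size divisible by $m$, and $ik\le L$. So (a) implies (b).

Statement (a) holds for $i=0$, since $\theta_0=0$. Assume it for some $i\le\rho$. We prove (a) and (c) for $i+1$. By (b), the attachments at $y$ in $\mathbf T_{i+1}(x)$ have total value

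$$\theta_i(\pi y)-\theta_i(y).$$

Let $t=\mathrm{tp}_{ik}(\mathbf I_2,y)$. If $t$ occurs in $\mathbf I_0$, then $\pi y$ also has type $t$, and the total value is 0. If it does not, then $t$ determines $\pi y$, and so determines the total value.

Let $\Gamma_t$ be the bare root if $t$ occurs in $\mathbf I_0$ or does not occur in $\mathbf I_2$. Otherwise let it be the amalgam of the attachments prescribed for one chosen $y$ of type $t$. By Lemma 2.6, applied at one element at a time,

$$\mathrm{tp}_k(\mathbf T_{i+1}(x),x)=\mathrm{tp}_k(\mathbf I_2[x],x).$$

By Lemma 2.7 this is a function of $\mathrm{tp}_{(i+1)k}(\mathbf I_2,x)$. Observation 3 now gives (a).

For (c), choose $b\in I_0$ with the same rank $L$ type as $a$. Every attachment made in $\mathbf I_0[b]$ is a bare root, so $\mathbf I_0[b]=\mathbf I_0$. The function in Lemma 2.7 is the same for both structures. Therefore

$$\mathrm{tp}_k(\mathbf I_2[a],a)=\mathrm{tp}_k(\mathbf I_0,b)=\mathrm{tp}_k(\mathbf I_2,a).\qquad∎$$

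**Subproperty 4.7 (`fold` establishes $\mu$).** *For every element $(a,h)$ we have $\mathrm{tp}_k(\mathbf I_3,(a,h))=\mathrm{tp}_k(\mathbf I_2,a)$. Hence $\mathbf I_3\models\forall x\,\mu$.*

*Proof.* Let $\mathbf R$ be obtained from the structures $\mathbf T_{\rho+1}(y)$, $y\in\pi^{-1}(a)$, by identifying their roots. By Lemmas 4.6 and 2.6, the root of $\mathbf R$ has type $\mathrm{tp}_k(\mathbf I_2,a)$.

The ball of radius $2\rho+2$ around $(a,h)$ in the incidence graph is a tree. The union of its pieces is isomorphic to $\mathbf R$. This union contains every fact with an entry within Gaifman distance $\rho$ of $(a,h)$. So $(a,h)$ and the root of $\mathbf R$ have isomorphic $\rho$-neighbourhoods.

Write $d_j(b)$ for the contribution of $b$ over the empty tuple. Apply Proposition 2.3 in the disjoint union of $\mathbf I_3$ and $\mathbf R$, and then Lemma 2.5 with $Z=\emptyset$. For $j\le k$ we obtain

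$$d_j^{\mathbf I_3}((a,h))=d_j^{\mathbf R}(\text{root})=d_j^{\mathbf I_2}(a).\tag{1}$$

Since $|H|\equiv1$ and the unsound type classes have sizes divisible by $m$,

$$\sum_{b\in I_3}\langle d_j^{\mathbf I_3}(b)\rangle=|H|\sum_{a\text{ sound}}\langle d_j^{\mathbf I_2}(a)\rangle=\sum_{x\in I_2}\langle d_j^{\mathbf I_2}(x)\rangle .$$

So the empty tuple has the same rank $k$ code in both structures, and therefore so does $*$. Adding $g_k(*)$ back in (1) shows that $(a,h)$ and $a$ have the same code and the same rank 0 type. Lemma 2.4 gives the first claim. Since $a$ is sound, its type contains $\mu$. ∎

It remains to prove Proposition 4.3. Write $m=uv$, where $u=p^e>1$ and $p\nmid v$. Let $1_u\in\mathbb Z_m$ be 1 modulo $u$ and 0 modulo $v$, and put $1_v=1-1_u$.

**Definition 4.8.** A *$K$-clock* is a finite bipartite graph between a set $J$ of *rows* and a set of *columns*, with row weights $\omega:J\to\mathbb Z_m$, satisfying two conditions.

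- **(C1)** Fix at most $K$ columns and a pattern of adjacency to them. The rows with this pattern have total weight $1_u$ if the pattern is "adjacent to none", and 0 otherwise.
- **(C2)** Fix at most $K$ rows and a pattern of adjacency to them. The number of columns with this pattern is $1_v$ modulo $m$ if the pattern is "adjacent to all", and 0 modulo $m$ otherwise.

So, as far as a modular count can tell, a row is adjacent to a column exactly when the row was chosen first. Double counting of edges would rule this out if both sides were counted with the same modulus. Coprime moduli allow it.

**Lemma 4.9.** *A $K$-clock exists and can be computed from $K,u,v$.*

*Proof.* Take a set $\Omega$ with more than $2euK^2$ elements. The rows are its nonempty subsets, with $\omega(X)=(-1)^{|X|+1}1_u$. Let $W$ be the additive group of $\mathbb Z_u$-valued functions $P$ of degree at most $2K$ with $P(\emptyset)=0$. The columns will be copies of members of $W$, and $X$ is adjacent to $P$ when $P(X)=1$.

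Let $Q$ be the indicator of a pattern of adjacency to at most $K$ columns. By Lemma 2.8(a), its degree is less than $|\Omega|$. By Lemma 2.8(c),

$$\sum_{X\ne\emptyset}\omega(X)Q(X)=1_u\,Q(\emptyset).$$

Every $P\in W$ vanishes at $\emptyset$, so this is (C1). It holds whatever multiplicities the columns receive.

Now take at most $2K$ distinct rows. For any one of them, some product of at most $2K$ factors $[z\in X]$ or $[z\notin X]$ is 1 on that row and 0 on the others and on $\emptyset$. So for uniformly random $P\in W$, the values on these rows are independent and uniform in $\mathbb Z_u$. Define the rational numbers

$$\beta(P)=\frac1{|W|}\sum_{T\subseteq J,\ |T|\le K}\ \prod_{X\in T}\big(u\,[P(X)=1]-1\big).$$

Fix $J_0\subseteq J$ with $|J_0|\le K$ and a pattern $\varepsilon\in\{0,1\}^{J_0}$. Sum $\beta(P)$ over those $P$ with this pattern. A term with $T\not\subseteq J_0$ contributes 0, because it has an independent factor of mean 0. The remaining terms give

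$$\Pr(\varepsilon)\sum_{T\subseteq J_0}\prod_{X\in T}(u\varepsilon_X-1)=\Pr(\varepsilon)\prod_{X\in J_0}u\varepsilon_X=[\varepsilon\text{ is all ones}].$$

Since $|W|$ is a power of $p$, the numbers $\beta(P)$ can be reduced modulo $v$. Take a number of copies of $P$ that is $\beta(P)$ modulo $v$ and 0 modulo $u$. This gives (C2). ∎

*Proof of Proposition 4.3.* We use induction on $q$, for all $\mathbf A$ and $S$ simultaneously. For $q=0$, take the substructure induced by $S$. Assume the proposition for $q$, and fix a factorisation $m=uv$ as above. In this proof, *bounded* refers to the parameters in item 3.

*Step 1: reduction to small sets.* For $X\subseteq A\setminus S$ we define a hybrid code $\gamma^X$. Modulo $u$ it sums only over $X$, while modulo $v$ it keeps the true values from $\mathbf A$. Put $\gamma_0^X=0$ and

$$\gamma^X_{\ell+1}(\bar a)=\Big(\gamma^X_\ell(\bar a),\ \ 1_u\sum_{x\in X}w(x)\big\langle\lambda(\bar a,x),\ \gamma_\ell^X(\bar ax)-\gamma_\ell^X(\bar a*)\big\rangle+1_v\,c^{\mathbf A}_{\ell+1}(\bar a)\Big).\tag{2}$$

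By induction, $\gamma^X_\ell=g^{\mathbf A}_\ell$ when $X=A\setminus S$. Also $\gamma^X_\ell\equiv g^{\mathbf A}_\ell\pmod v$ for every $X$.

Modulo $u$, each coordinate of $\gamma^X_\ell(\bar a)$ is a function of $X$ whose degree has a computable bound independent of $\mathbf A$. To see this inductively, consider the condition that $\gamma_\ell^X(\bar ax)-\gamma_\ell^X(\bar a*)$ equals a given vector. Its part modulo $v$ does not depend on $X$. Its part modulo $u$ is a conjunction of boundedly many conditions covered by Lemma 2.8(a). The factor $[x\in X]$ adds one to the degree.

Let $\Delta$ be the resulting degree bound for $\gamma^X_{q+1}(\bar s)$. By Lemma 2.8(b), $1_ug^{\mathbf A}_{q+1}(\bar s)$ lies in the subgroup generated by the vectors $1_u\gamma^X_{q+1}(\bar s)$ with $|X|\le\Delta$. In a finite group it is then a sum of these generators, and a shortest such sum has distinct partial sums. Hence

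$$1_u\,g^{\mathbf A}_{q+1}(\bar s)=\sum_{X\in\mathcal X_u}1_u\,\gamma^X_{q+1}(\bar s)\tag{3}$$

for a multiset $\mathcal X_u$ of at most $|G^{|S|}_{q+1}|$ sets, each of size at most $\Delta$.

*Step 2: realising a hybrid code.* Fix $X$ with $|X|\le\Delta$. Add to $\mathbf A$ a twin $x^\circ$ of weight 0 for each $x\in X$, and let $Z=S\cup\{x^\circ:x\in X\}$. The induction hypothesis gives a structure $\mathbf D\supseteq Z$ of bounded size. In it, $Z$ has weight 0 and all tuples from $Z\cup\{*\}$ have their original rank $q$ types. It maps faithfully to $\mathbf A$, fixing $S$.

We want to give $X$ its weights back. Doing so inside $\mathbf D$ would disturb the counts made from elements of $\mathbf D$. The clock prevents this.

Put $K=|S|+q+1$. For a $K$-clock $E$, define a weighted structure $\mathbf B(E)$ whose elements are:

- the elements of $S$, with weight 0;
- the *row elements* $(x,j)\in X\times J$, with weight $w(x)\omega(j)$;
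- for each column $i$, a *copy* $\{(y,i):y\in D\setminus Z\}$, with the weights of $\mathbf D$.

Project these to $\mathbf D$ by $(x,j)\mapsto x^\circ$ and $(y,i)\mapsto y$, fixing $S$ and $*$. A tuple is a fact when all of the following hold:

- its projection is a fact of $\mathbf D$;
- it meets at most one copy;
- if it meets the copy of column $i$, then the rows of all its row elements are adjacent to $i$.

The last two conditions pass to tuples formed from the same entries, and $\mathbf D$ is loop-free. So the projection is faithful.

The *diagram* of a tuple records its projection, which entries lie in a common copy, and the adjacencies between the rows and the columns of its entries.

**Claim 1.** *If $|\bar b|+\ell\le K$, then $\mathrm{tp}_\ell(\mathbf B(E),\bar b)$ depends only on the diagram of $\bar b$, and not otherwise on $\bar b$ or on $E$.*

This is clear for $\ell=0$. For the induction step, it suffices to show that the diagram of $\bar b$ determines the total weight of the elements $b'$ giving each diagram of $\bar bb'$. Elements of $S$ have weight 0. For row elements, use (C1). For elements of a copy that $\bar b$ meets, the diagram already contains the information. For the other copies, we need the number of columns with a given pattern on the rows of $\bar b$, excluding the columns that $\bar b$ meets. The total is given by (C2), and the number excluded is given by the diagram. This proves Claim 1.

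Call a tuple *outer* if it meets no copy. For an outer tuple $\bar t$, let $\bar t^{\,i}$ be its projection, except that row elements whose row is not adjacent to $i$ become $*$.

**Claim 2.** *If $\bar t$ is outer and $|\bar t|+\ell+1\le K$, then*

$$d_\ell^{\mathbf B(E)}\big(\bar t;(y,i)\big)=d_\ell^{\mathbf D}(\bar t^{\,i};y).$$

Enlarge $E$ to $E'$ as follows. First add a duplicate, of weight 0, of each row occurring in $\bar t$. Then add $m$ new columns, each adjacent only to the duplicates of rows adjacent to $i$. Condition (C1) survives because the new columns miss every row of nonzero weight. Condition (C2) survives because duplicating rows does not affect it and the $m$ new columns are identical. So $E'$ is a $K$-clock.

Let $\bar t'$ be $\bar t$ with its rows replaced by their duplicates, and let $i'$ be a new column. The tuples $\bar t\,(y,i)$ and $\bar t'(y,i')$ have the same diagram. By Claim 1, we may compute the contribution of $(y,i')$ over $\bar t'$ instead.

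Let $Z'$ consist of $S$ and the row elements with duplicate rows. All of them have weight 0. Every fact meeting the copy $i'$ lies in the substructure $\mathbf C$ induced by that copy and $Z'$. By Lemma 2.5, the contribution can be computed in $\mathbf C$.

The recursion defining this contribution inspects only facts that contain an element of the copy, since all other elements of $\mathbf C$ have weight 0. Row elements not adjacent to $i'$ occur in no such fact, so they behave as $*$. On the remaining elements, these facts are exactly those given by $\mathbf D$. The recursion is therefore the one for $d_\ell^{\mathbf D}(\bar t^{\,i};y)$. This proves Claim 2.

For an outer tuple $\bar t$, let $\bar t^\circ$ be its projection to $\mathbf D$. Let $\hat t$ be the tuple of $\mathbf A$ obtained by replacing each $(x,j)$ by $x$.

**Claim 3.** *Let $\bar t$ be outer, with $|\bar t|+\ell\le K$. If $\ell\le q$, then $g^{\mathbf B(E)}_\ell(\bar t)=\gamma^X_\ell(\hat t)$. If $\ell=q+1$, the same holds modulo $u$.*

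The case $\ell=0$ is trivial. Assume the claim for some $\ell\le q$, and split the sum defining $c_{\ell+1}^{\mathbf B(E)}(\bar t)$ into row elements and copies.

By induction, the contribution of $(x,j)$ does not depend on $j$. By (C1) with no columns, $\sum_j\omega(j)=1_u$. So the row elements give exactly the term of (2) with the factor $1_u$.

By Claim 2, the copy $i$ gives $c^{\mathbf D}_{\ell+1}(\bar t^{\,i})$. This depends only on the pattern of $i$ on the rows of $\bar t$. By (C2), the sum over all columns is

$$1_v\,c^{\mathbf D}_{\ell+1}(\bar t^\circ).$$

If $\ell<q$, this equals $1_v\,c^{\mathbf A}_{\ell+1}(\hat t)$ by the choice of $\mathbf D$, which is the remaining term of (2). If $\ell=q$, both expressions vanish modulo $u$. This proves Claim 3.

Let $\mathbf B_{u,X}$ be $\mathbf B(E)$ for the clock of Lemma 4.9. It has bounded size, and the rank $q+1$ code of $\bar s$ in it is congruent to $\gamma^X_{q+1}(\bar s)$ modulo $u$.

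*Step 3: assembly.* Let $u$ range over the maximal prime powers dividing $m$, and regard $1_u$ as an integer between 1 and $m$. Let $\mathbf B$ be the amalgam over $S$ of $1_u$ copies of $\mathbf B_{u,X}$, for every $u$ and every $X\in\mathcal X_u$. If there are no such structures, let $\mathbf B$ be the substructure induced by $S$.

Then $\mathbf B$ has bounded size and maps faithfully to $\mathbf A$, fixing $S$. It induces the same structure on $S$ as $\mathbf A$ does. By Lemma 2.5 and (3),

$$g^{\mathbf B}_{q+1}(\bar s)=\sum_u\sum_{X\in\mathcal X_u}1_u\,\gamma^X_{q+1}(\bar s)=\sum_u1_u\,g^{\mathbf A}_{q+1}(\bar s)=g^{\mathbf A}_{q+1}(\bar s).$$

Lemma 2.4 completes the induction. ∎

## 5. Extending the View Definitions

For $S\subseteq\mathbb N$, let $Q_Sy\,\chi$ say that the number of witnesses lies in $S$. The Presburger definable sets $S$ are the ultimately periodic ones: for some $d\ge1$, we have $[a\in S]=[a+d\in S]$ for all large $a$. Call $S$ *periodic* if, for some $d\ge1$, this holds for all $a\ge0$.

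For a finite family $\mathcal S$ of ultimately periodic sets, let $\mathcal L(\mathcal S)$ have atoms, Boolean connectives and the quantifiers $Q_S$ with $S\in\mathcal S$. First order logic is the case $\mathcal S=\{\{1,2,3,\dots\}\}$.

**Theorem 5.1.** *The following are equivalent.*

1. *Every member of $\mathcal S$ is periodic.*
2. *Finite satisfiability is decidable for GNFO extended by unary views defined in $\mathcal L(\mathcal S)$.*
3. *Finite satisfiability is decidable for $\mathcal L(\mathcal S)$.*

*Proof.* Corollary 4.2 gives (1)⇒(2), and (2)⇒(3) is immediate. Suppose that $S\in\mathcal S$ has eventual period $d$ but is not periodic. Let $t$ be greatest with $[t\in S]\ne[t+d\in S]$. We simulate $\exists$ using only $Q_S$.

Put $N=2t+d+d^2$. Using new unary predicates, define by quantifier-free formulas a partition of the universe into sets $O,P_1,\dots,P_N$. Let $\mathrm{None}_y(\chi)$ be the formula

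$$\bigwedge_{I\subseteq\{1,\dots,N\}}\pm\,Q_Sy\,\Big((O(y)\wedge\chi)\vee\bigvee_{i\in I}P_i(y)\Big),$$

where the conjunct for $I$ is negated exactly when $|I|\notin S$. Let $\delta$ be the sentence $\mathrm{None}_y(\text{false})$. It holds when every $P_i$ is a singleton.

We claim that in every model of $\delta$, the formula $\mathrm{None}_y(\chi)$ holds exactly when the number $c$ of witnesses of $\chi$ in $O$ is 0. If $c=0$, it holds because $\delta$ does.

For the converse, note that fewer than $t+d$ of the $P_i$ are empty. Otherwise $\delta$ would give $[t\in S]=[0\in S]=[t+d\in S]$. So we can choose a set $I$ of $t$ indices with $P_i$ nonempty. By the pigeonhole principle, we can also choose a disjoint set $I'$ of $d$ indices for which the sizes $|P_i|$ are congruent modulo $d$. Put

$$a=c+\sum_{i\in I}|P_i|,\qquad b=\sum_{i\in I'}|P_i|.$$

Then $a\ge c+t$, and $d$ divides $b$. If $\mathrm{None}_y(\chi)$ holds, then

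$$[a\in S]=[t\in S]\ne[t+d\in S]=[a+b\in S].$$

The maximality of $t$ forces $a\le t$, so $c=0$.

Given a first order sentence, replace each $\exists y$ by $\neg\mathrm{None}_y$, and conjoin $\delta$ and $\neg\mathrm{None}_y(\text{true})$. In a model of the result, $O$ induces a model of the original sentence. Conversely, a model of the original yields one of the result on adding $N$ singletons $P_i$. So (3) fails, by Trakhtenbrot's theorem [1950]. ∎

The restriction to unary views cannot simply be dropped either. The formula $x\ne y$ is a view definition with two free variables. Admitting it as a query would give conjunctive views with inequality, into which Bailey, Dong and To reduce the halting problem of two-counter machines.

## 6. Applications

### 6.1 Containment and Equivalence

**Corollary 6.1.** *Let $\Sigma$ be a UMV sentence. Containment and equivalence over the finite models of $\Sigma$ are decidable for UMV queries of any arity, and for MOD formulas of any arity.*

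*Proof.* For queries, $\phi_1\not\subseteq\phi_2$ exactly when $\Sigma\wedge\exists\bar x\,(\phi_1\wedge G(\bar x)\wedge\neg\phi_2)$ is satisfiable, where $G$ is new. For MOD formulas, take new unary predicates $P_i$ and test

$$\Sigma\wedge\exists^{1,2}x_1\big(P_1(x_1)\wedge\cdots\exists^{1,2}x_n(P_n(x_n)\wedge\mu_1\wedge\neg\mu_2)\cdots\big).$$

A model contains a counterexample, since odd counts are nonzero. A counterexample gives a model in which each $P_i$ is a singleton. ∎

### 6.2 Dependencies and Ontologies

UMV sentences are closed under Boolean operations, so finite implication between them is decidable. This covers inclusion dependencies between unary conjunctive and modular views. Such implications can rest on counting arguments. For example, "$E$ is symmetric and irreflexive, and every element has odd degree" implies "the universe has even size".

A database can be described by an existential GNFO sentence, using a new guard to keep its elements distinct. Hence finite entailment of unions of conjunctive queries is decidable for a database together with a guarded negation ontology whose concepts may be defined by arbitrary modular views.

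## 7. Expressive Power of the UMV Language

UMV is strictly more expressive than GNFO, since even cardinality is not first order definable. The next result limits what it can say.

**Proposition 7.1.** *Let $\mathbf A$ satisfy a UMV sentence with modulus $m$, and let $Z\subseteq A$. Then the amalgam of $m+1$ copies of $\mathbf A$ over $Z$ also satisfies it.*

*Proof.* Pass to the normal form of Lemma 3.1 and the corresponding model, and amalgamate there. The amalgam is a union of copies of that model and maps homomorphically to it, so (W) and (N) hold. Seen from any one copy, the other $m$ copies are attachments of total value 0. So $\mu$ still holds everywhere, by Lemma 2.6. Decoding to the original vocabulary commutes with amalgamation. ∎

*Example 7.2.* Functional dependencies are not expressible: take the single fact $E(a,b)$ and $Z=\{a\}$. Transitivity is not expressible: take $E(a,b),E(b,c),E(a,c)$ and $Z=\{b\}$.

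## 8. Related Work

The closest decidable logics without counting are those of Bailey, Dong and To [2010], ten Cate and Segoufin [2013], and Bárány, ten Cate and Segoufin [2015]. We use the last result as a black box in `saturate`.

For modular counting, Benedikt, Kostylev and Tan [2020] prove decidability of two-variable logic with ultimately periodic quantifiers, and Kojelis [2024] treats the fluted fragment. Benedikt, Lu, Perry and Tan [2026] study Presburger quantifiers, again with two variables. These logics allow threshold counting, so UMV does not contain them. They do not count arbitrary cyclic patterns. Bednarczyk et al. [2021] show that percentage quantifiers make the three-variable guarded fragment undecidable. We know of no earlier decidability result for unrestricted nesting of modular quantifiers over arbitrary finite structures.

Logics with only modular quantifiers were studied on words by Straubing, Thérien and Thomas [1995]. For a single prime modulus, such formulas are polynomials of bounded degree. This connection is central to Kolaitis and Kopparty [2013], and Step 1 of Proposition 4.3 uses it one prime at a time. Step 2 is needed because it fails when different primes alternate. Our argument gives no lower bound for modular circuits.

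Several other ingredients have earlier sources. Lemmas 2.5–2.7 are composition lemmas in the style of Feferman and Vaught [1959]. Closing a tree-like model with a graph of large girth is the idea behind the `prune` procedure of Bailey, Dong and To, and Otto [2004] uses groups of large girth for a similar purpose. The additional point in `fold` is that identifications occur in bundles which cancel modulo $m$. The function $\beta$ in Lemma 4.9 is the truncated orthogonal expansion of a point mass, a standard tool for limited independence.

## 9. Summary and Further Work

Table 1 lists the status of finite satisfiability for first order queries over several kinds of unary view.

**Table 1. Decidability by kind of view**

| Unary views | Status | Source |
|---|---|---|
| Conjunctive | Decidable | Bailey et al. |
| Conjunctive with inequality | Undecidable | Bailey et al. |
| Guarded negation | Decidable | Bárány et al. |
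| Guarded negation and arbitrary modular formulas, nested | Decidable | Theorem 4.1 |
| Formulas with any one non-periodic Presburger quantifier | Undecidable | Theorem 5.1 |

Three questions remain open.

1. Our bound on model size is non-elementary, while the lower bound inherited from GNFO is 2EXPTIME. What is the exact complexity of UMV, and of MOD?
2. Does decidability survive if a view definition with several free variables may be used as a query under a guard? The procedure `fold` would then have to identify overlapping tuples.
3. Does it survive if modular quantifiers may range over the answers of unguarded conjunctive queries with projection?
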